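# Nice knots are fibered: a direct proof of the leading-term formula for the Gukov–Manolescu series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orland, San Martín Suárez, Saunders-A'Court and Svoboda showed that the leading coefficient of the series $F_K$ of a nice knot is a monomial $\pm q^{\ell}$. They identified $\ell$ with the genus minus the Hopf invariant for homogeneous braid knots and, by computer, for fibered knots with at most 12 crossings. We give one elementary argument that covers all nice knots. Convergence of the state sum says that certain loops link the knot positively. From this we build a fibration and read off its Hopf invariant.

## 1. Introduction

Gukov and Manolescu [GM] proposed a knot invariant $F_K(x,q)$. Park [P1] defined it by a state sum for a class of knots called *nice*, which includes the homogeneous braid knots. Write $g$ for the genus of a knot and $\lambda$ for the Hopf invariant of a fibered knot [Ru]. The main theorem of [OSSS] is the following.

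**Theorem [OSSS, Theorem 1.1].** *For a nice knot, the leading term of $F_K$ is $\pm q^{\ell}x^{d-1/2}$, where $\ell$ is an integer invariant of $K$. For a homogeneous braid knot, or a fibered knot with at most 12 crossings, $\ell=g-\lambda$.*

The proof in [OSSS] has three parts. The first assertion comes from an integral version of Farkas' lemma. The homogeneous case uses the decomposition of the fiber into Hopf bands. The twelve-crossing case is a computer comparison with knot Floer homology for 1246 knots.

I know of no other proof of the whole theorem. Passaro and San Martín Suárez [PS] extend the first two parts to links. Park [P2] interprets $F_K$ through periodic orbits, again for homogeneous braids.

We prove a stronger statement.

**Theorem A.** *Every nice knot is fibered, and*
$$F_K=\pm q^{\,g-\lambda}x^{\,g-1/2}+\text{higher powers of }x.$$

The new proof replaces Farkas' lemma by a two-line argument and treats all nice knots at once. It uses no computer calculation, Floer homology or plumbing. Apart from classical topology, it needs only Park's evaluation of $F_K$ at $q=1$. It also proves the "only if" half of [OSSS, Conjecture 1.5], which says that a knot is nice if and only if it is fibered.

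In the quoted theorem, $F_K$ and $\ell$ are defined through niceness, so Theorem A contains it. That the small fibered knots are nice is a separate result [OSSS, Theorem 1.4], which we neither use nor reprove. A short complement in Section 5 shows that $\ell$ can be defined without niceness for every fibered knot, and that it still equals $g-\lambda$.

The graph used below is Park's graph of jumps [P1]. The principle that positive linking yields a fibration goes back to Schwartzman [S] and Fried [F]. We do not need their theorems.

## 2. The leading term

### The state sum

Let $K$ be the closure of an $n$-strand braid diagram. The crossings cut $K$ into *segments*. Let $b_1,\dots,b_n$ be the segments that close the braid, numbered from the left. Form a graph $\Gamma$ by adding to $K$, at each crossing, a *chord* from the over-strand to the under-strand. Orient segments along $K$ and chords downward.

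A *state* is an integral 1-cycle $s$ on $\Gamma$. At a crossing, write $i,j,i',j'$ for its values on the bottom-left, bottom-right, top-left and top-right segments, and $k$ for its value on the chord. Thus $i+j=i'+j'$. We have $k=i-j'$ at a positive crossing and $k=j-i'$ at a negative one.

An *inversion datum* is a state $s_0$ with values in $\{0,-1\}$. Call an edge *positive* if $s_0=0$ on it, and *negative* otherwise. A crossing is a *jump* if its chord is negative, and *ordinary* otherwise. At an ordinary crossing each strand keeps its sign. At a jump the over-strand changes from negative to positive, and the under-strand from positive to negative.

Let $\Omega$ be the set of states with $s\ge0$ on positive edges, $s<0$ on negative edges, and $s(b_1)=s_0(b_1)$. These are the definitions of [OSSS, §2]. The conditions on chords encode the allowed sign patterns and the nonvanishing conditions listed there. Put
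$$P(s)=\prod_{l=2}^n x^{-1/2}q^{-1/2-s(b_l)}\prod_cR_c(s),$$
where at a positive crossing
$$R_c=q^{jj'}(qx)^{(j+j'+1)/2}\begin{bmatrix}i\\k\end{bmatrix}_q(q^{j+1}x;q)_k .$$
For $k<0$, the last two factors mean $\begin{bmatrix}i\\j'\end{bmatrix}_q$ and $1/(q^jx;q^{-1})_{-k}$. At a negative crossing, invert $x$ and $q$ and exchange $(i,i')$ with $(j,j')$.

The order of $R_c$ at $x=0$ is $\operatorname{sgn}(c)(j+j'+1)/2$. So the order of $P(s)$ is a constant plus the linear function
$$L(s)=\tfrac12\sum_c\operatorname{sgn}(c)\,(j+j').$$

The knot is *nice* if, for some diagram and datum, the orders of the $P(s)$, $s\in\Omega$, are nonnegative and only finitely many states have order below any given bound. Then
$$F_K=\pm(x^{1/2}-x^{-1/2})\sum_{s\in\Omega}P(s).$$
By [P1, Theorem 2],
$$F_K(x,1)=(x^{1/2}-x^{-1/2})/\Delta(x),\tag{1}$$
where $\Delta$ is the symmetric Alexander polynomial.

### The ground state dominates

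Let $\vec\Gamma$ be the directed graph obtained from $\Gamma$ by deleting $b_1$ and reversing the negative edges. Then $\Omega$ consists of the states $s_0+\gamma$, where $\gamma$ is a cycle with nonnegative integer coefficients on $\vec\Gamma$. Niceness implies
$$L(\gamma)>0\quad\text{for every such }\gamma\ne0.\tag{$*$}$$
Otherwise the infinitely many states $s_0+\gamma,\ s_0+2\gamma,\dots$ would all have order at most that of $s_0$.

Hence the leading term of the state sum is that of $P(s_0)$. The factors of $P(s_0)$ have the following leading terms.

| factor | leading term |
|---|---|
| $b_l$ positive, $l\ge2$ | $(qx)^{-1/2}$ |
| $b_l$ negative, $l\ge2$ | $(q/x)^{1/2}$ |
| crossing with $j\ne j'$ | $1$ |
| crossing with $j=j'=0$ | $(qx)^{\operatorname{sgn}(c)/2}$ |
| crossing with $j=j'=-1$ | $\pm(q/x)^{\operatorname{sgn}(c)/2}$ |

Their product is a monomial $\pm q^\ell x^d$. To compute $d-\ell$, let

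- $m$ be the number of negative segments among $b_2,\dots,b_n$;
- $W$ be the sum of the signs of the crossings with four negative segments;
- $J_\pm$ be the number of jumps at crossings of sign $\pm$.

A crossing has $j=j'=-1$ exactly when it is counted in $W$ or in $J_-$. Therefore
$$d-\ell=J_--W-m.\tag{2}$$

**Proposition.** *If $(*)$ holds, then $K$ is fibered and $\lambda=J_--W-m$.*

This implies Theorem A. By (1), $d$ is the top exponent of $\Delta$, which equals $g$ for a fibered knot. Then (2) gives $\ell=g-\lambda$. In particular, $\ell$ is an integer invariant of $K$. We prove the Proposition in the next two sections.

## 3. The fibration

We construct a map $f:S^3\setminus K\to\mathbb R/\mathbb Z$ without critical points. It decreases with height, except in a thin region along the left of the knot. In that region, away from the jumps, it is monotone along the knot.

Use coordinates $(u,v,z)$ on $\mathbb R^3=S^3\setminus\{\infty\}$, with $z$ the height. Draw the diagram in the $(u,v)$-plane, with the braid running in the direction $+v$. Send the ends of $b_1$ to $\infty$ along the $v$-axis. Close the other strands on the right. Arrange that the tangent passes through the direction $-v$ once, clockwise, on each of $b_2,\dots,b_n$, and nowhere else. Near each crossing let the strands be straight, at angles $\pm45^\circ$ to the $v$-axis.

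Let $t$ be arclength along the diagram, and let $\iota=\pm1$ be the sign of $b_1$.

### Step 1. A map on the graph

Push $\Gamma$ slightly to the left of the strands. Close up its edge $b_1$ by a distant arc in the half-plane $\{u<0,\ z=0\}$. This gives a copy $\Gamma'\subset\mathbb R^3\setminus K$.

At each crossing the chord of $\Gamma'$ lies to the left of the crossing. The two right-hand segments of $\Gamma'$ each cross $K$ once, with sign $\operatorname{sgn}(c)$. Hence
$$L(\gamma)=\operatorname{lk}(\gamma,K)\quad\text{for every cycle $\gamma$ of }\Gamma'.$$

**Claim.** There is a map $h:\Gamma\to\mathbb R/\mathbb Z$, smooth in $t$, with the following properties.

1. It has degree $L(\gamma)$ on each cycle $\gamma$.
2. Except at jumps, $h'(t)$ is nonzero and has the sign of the segment.
3. It increases down each ordinary chord.
4. On a jump chord it has a constant value $h_0$. Nearby it equals $h_0+t^2/2$ on the over-strand and $h_0-t^2/2$ on the under-strand, with $t$ measured from the crossing.
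5. It equals $\iota v$ far out on $b_1$, including on the closing arc.

*Proof.* Weight each edge of $\vec\Gamma$ by its value under $L$. By $(*)$, directed cycles have positive weight. They still do after a small $\nu>0$ is subtracted from every weight. Let $\pi(p)$ be the least reduced weight of a directed path, possibly empty, that ends at the vertex $p$. Add $\pi(\text{tail})-\pi(\text{head})$ to each original weight. This standard shortest-path adjustment makes every weight at least $\nu$ and preserves the weights of cycles.

At the upper vertex of a jump, only the chord enters. Transfer its weight to each edge leaving that vertex. Take the resulting weights as the increments of $h$. This is consistent modulo $\mathbb Z$, because $L$ is integral on cycles. We can interpolate so that properties 2–4 hold.

Finally, extend $h$ monotonically along the two ends of $b_1$. The closing arc, placed at $|v|=\rho$, contributes $-2\iota\rho$ to the increment along $b_1$. Since $\rho$ can be as large as we like, we can obtain the total increment that property 1 requires. ∎

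Now choose constants $1\gg\varepsilon\gg\eta\gg\delta>0$, in this order. Put the two strands at heights $\pm1$ near ordinary crossings and at heights $\pm\delta$ near jumps.

Near $K$ use coordinates $(t,a,w)$, where $a$ is the signed horizontal distance to the left of the strand and $w$ is the height above it. Let $(r,\theta)$ be polar coordinates in the $(a,w)$-plane. Then $\theta$ increases along a positive meridian. The tube $N=\{|a|,|w|\le\varepsilon\}$ overlaps itself only at jumps. Place the segments of $\Gamma'$ at $a=\varepsilon$, $w=0$.

### Step 2. Along the knot

Choose a smooth function $\phi_+:\mathbb R\to\mathbb R$ with
$$\phi_+(\theta+2\pi)=\phi_+(\theta)+1,\qquad \phi_+'\ge\eta,\qquad \phi_+(\theta)=\eta\theta\ \text{ on }[-\tfrac{5\pi}4,\tfrac\pi2].$$
Put $\phi_-(\theta)=-\phi_+(-\theta)$. Let $\phi_t$ be a smoothly varying convex combination of the two. Take it equal to $\phi_+$ near over-crossings and near infinity, and to $\phi_-$ near under-crossings.

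On $N\setminus K$, away from the jumps, define
$$f=h(t)-w+\phi_t(\theta).\tag{3}$$
Then $\partial_zf=-1+\phi_t'(\theta)\,a/r^2$. This is negative unless $a>0$ and $r\le\eta$. Where $a>0$ we have $\phi_t=\eta\theta$, so $\partial_tf=h'\ne0$. Thus (3) has no critical points.

### Step 3. At a jump

Use the index 1 for the over-strand and 2 for the under-strand. Then $(a_1,a_2,z)$ are coordinates, with $w_1=z-\delta$ and $w_2=z+\delta$. On the part of $N\setminus K$ where $|a_1|,|a_2|\le2\varepsilon$, define
$$f=h_0-z+\tfrac12(a_2^2-a_1^2)+\phi_+(\theta_1)+\phi_-(\theta_2).\tag{4}$$
The symmetry $(a_1,a_2,z)\mapsto(a_2,a_1,-z)$ changes the sign of $f-h_0$.

Put $A=\phi_+'(\theta_1)/r_1^2>0$ and $B=\phi_-'(\theta_2)/r_2^2>0$. Then
$$\partial_{a_1}f=-a_1-Aw_1,\qquad \partial_{a_2}f=a_2-Bw_2,\qquad \partial_zf=-1+Aa_1+Ba_2 .$$
Suppose the first two derivatives vanish. By symmetry we may assume $z\ge0$, so that $\phi_-'(\theta_2)=\eta$. Substituting $a_1=-Aw_1$ and $a_2=Bw_2$ gives
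$$(A+A^3)\,w_1^2\ \ge\ \eta\ =\ (B+B^3)\,w_2^2,\qquad \partial_zf=-1-A^2w_1+B^2w_2 .$$
In terms of the increasing unbounded function $\Phi(X)=\sqrt{\eta X^3/(1+X^2)}$, we get $A^2|w_1|\ge\Phi(A)$ and $B^2w_2=\Phi(B)$. In particular $w_1\ne0$.

- If $w_1>0$, then $w_1<w_2$ forces $A>B$. So $\partial_zf\le-1-\Phi(A)+\Phi(B)<0$.
- If $w_1<0$, then $w_2<2\delta$, so $B+B^3>\eta/(4\delta^2)$. For small $\delta$ this gives $\partial_zf>-1+\Phi(B)>0$.

Thus (4) has no critical points.

Next we join (4) to (3). On the over-strand tube, for $2\varepsilon\le|a_2|\le3\varepsilon$, their difference is
$$E=-\delta-\tfrac12a_1^2+\eta\theta_2,\qquad \theta_2\in(-\tfrac\pi4,\tfrac{5\pi}4).$$
Cut $E$ off by a function of $a_2$. Treat the under-strand symmetrically. Call the part of $N$ with $|a_1|,|a_2|\le3\varepsilon$ the *box* of the jump. Throughout the box,
$$\partial_zf\le-1+\eta/r_1+\eta/r_2 .$$
So a critical point in the cutoff region of the over-strand would have $r_1\le2\eta$. There $E$ and $\partial_{a_2}E$ are $O(\eta)$, with $\varepsilon$ fixed. Hence $\partial_{a_2}f=a_2+O(\eta)\ne0$.

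We now have $f$ on $N\setminus K$, without critical points and with $\partial_zf<0$ on $\partial N$.

### Step 4. Away from the knot

Let $U$ be the exterior of a large ball, containing the closing arc of $b_1$. On $U\setminus K$ put
$$f=\iota v-z+\phi_+(\theta),$$
where $\theta$ is the angle around the $v$-axis. This agrees with (3).

The group $H_1((N\cup U)\setminus K)$ is generated by a meridian and by the cycles of $\Gamma'$ that avoid ordinary chords. On the meridian $f$ has degree 1. On $\Gamma'$ minus the ordinary chords, $f=h+O(\varepsilon)$. So the degree of $f$ on any loop is the linking number with $K$. Therefore $f$ extends smoothly to $\mathbb R^3\setminus K$. Choose any extension.

It has the same degree as $h$ on every cycle of $\Gamma'$. Hence its increment down each ordinary chord equals that of $h$, up to $O(\varepsilon)$. The same holds for every vertical segment between the two tubes at that crossing, since $\phi_\pm=\eta\theta$ on their facing sides. By property 3, these increments are positive.

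Now consider a vertical line. Outside $N$ it consists of such segments and of unbounded intervals, on which $\partial_zf=-1$ far out. So there is a compactly supported real function $G(z)$, vanishing near $N$, such that $\partial_z(f+G)<0$ on the part of the line outside $\operatorname{int}N$. The same $G$ works on nearby lines, and $G=0$ works on distant lines.

Combine these functions by a partition of unity in $(u,v)$ and add the result to $f$. Now
$$\partial_zf<0\quad\text{outside }N.\tag{5}$$

It remains to treat $\infty$. Outside a large cube $V$ we still have $f=v'+\phi_+(\theta)$, where $v'=\iota v-z$. Use linear coordinates $(u,v',z)$. Multiply the term $v'$ by a compactly supported function of $u^2+v'^2+z^2$ that equals 1 near $V$. This creates no critical points, because $\partial_\theta f=\phi_+'>0$ in these coordinates. Now $f=\phi_+(\theta)$ near $\infty$.

So $f$ has no critical points, and $\partial_\theta f>0$ close to $K$. By Ehresmann's theorem, $f$ fibers the complement of a thin tube around $K$. Each fiber meets each meridian of this tube once. Hence $K$ is fibered.

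## 4. The Hopf invariant

We recall the definition; see [Ru] or [LV, §2.3]. The tangent planes of the fibers are extended across $K$ as the kernel of
$$\alpha=df+\kappa(r)\,dt .$$
Here $\kappa=r^{-2}$ near $r=0$, $\kappa$ vanishes outside a very thin tube, and $\kappa'<0$ wherever $\kappa>0$. In a trivialization of $TS^3$, the direction of $\alpha$ is a map $S^3\to S^2$. Let $H$ be the linking number of two regular fibers of this map. Then
$$\lambda=\pm(H-H_{\rm unknot}),$$
with the universal sign fixed so that the left-handed trefoil has $\lambda=2$.

On $V$, use the frame $(e_1,e_2,\partial_z)$, where $e_1,e_2$ project to $\partial_u,\partial_v$ and are annihilated by $dw$ on $N$. Take it to be the standard frame near $\partial V$, and extend it over $S^3$ in a fixed way. It is homotopic on $V$, relative to the boundary, to the standard frame.

We shall compare the given diagram with five test diagrams. Use the same constants, auxiliary functions $\phi_\pm,\kappa$, cutoffs and cube for all of them.

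Let $C$ be the fiber over $(0,0,1)$. Let $C'$ be the fiber over a nearby value, tilted toward $(-1,0,0)$. We count the crossings of $C'$ over $C$.

**Outside $V$.** Here $\alpha$ depends only on $\iota$. Perturb it to make both values regular. Then isotope these parts of $C$ and $C'$ so that they do not pass above or below $V$. They contribute a constant $c_0(\iota)$.

**In $V\setminus N$.** By (5), neither fiber meets this region.

**In the boxes.** The boxes at crossings of the same sign, together with their forms $\alpha$, are translates of one another. Perturb them identically into general position. They contribute $c_+J_++c_-J_-$ for some constants $c_\pm$.

**In the rest of $N\cap V$.** A point of $C$ has $\partial_zf>0$, so $a>0$. There
$$\alpha=(h'+\kappa(r))\,dt-\frac{\eta w}{r^2}\,da+\Big(\frac{\eta a}{r^2}-1\Big)dw .$$
Thus $C$ is given by $w=0$ and $\kappa(a)=-h'(t)$. It consists of one arc along each negative segment, and nothing along positive segments.

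Along these arcs, the Jacobian of the first two coefficients with respect to $(a,w)$ is $\operatorname{diag}(\kappa'(a),-\eta/a^2)$. Both entries are negative. So the arcs are cut out transversely, and all are oriented in the same way relative to $K$.

The same Jacobian shows that $C'$ is displaced from $C$ in the $(a,w)$-plane by a vector whose components, to first order, are positive multiples of $du(\partial_t)$ and $du(\partial_a)$. This vector points straight up exactly where the diagram points in the direction $-v$.

So $C'$ passes over $C$ in two kinds of places:

- once at each crossing with four negative segments, with the sign of that crossing;
- once on each negative segment among $b_2,\dots,b_n$, always with the same sign $\mu$.

Adding up,
$$H=W+\mu m+c_+J_++c_-J_-+c_0(\iota).$$

The following diagrams determine the constants. In the two-strand diagrams, all left-hand segments have one sign and all right-hand segments have one sign.

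| braid | signs (left, right) | $W$ | $m$ | $J_+$ | $J_-$ | knot |
|---|---|---|---|---|---|---|
| one strand | either sign | 0 | 0 | 0 | 0 | unknot |
| $\sigma_1$ | $(-,+)$ | 0 | 0 | 1 | 0 | unknot |
| $\sigma_1^{-1}$ | $(-,-)$ | $-1$ | 1 | 0 | 0 | unknot |
| $\sigma_1^{-1}$ | $(+,-)$ | 0 | 1 | 0 | 1 | unknot |
| $\sigma_1^{-3}$ | $(-,-)$ | $-3$ | 1 | 0 | 0 | left trefoil |

Each satisfies $(*)$. In the first row the condition is vacuous. In the others, the right-hand segments have the sign of the crossings, so $L(\gamma)$ is the total multiplicity of $\gamma$ on those segments. Deleting them from $\vec\Gamma$ leaves an arc, which carries no cycle.

The first four rows give, in turn,
$$c_0(\pm1)=H_{\rm unknot},\qquad c_+=0,\qquad \mu=1,\qquad c_-=-1.$$
Hence $H-H_{\rm unknot}=W+m-J_-$. In the last row this equals $-2$, while $\lambda=2$. Therefore $\lambda=J_--W-m$. This proves the Proposition and Theorem A. ∎

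## 5. Complement: fibered knots not assumed to be nice

This section is not needed for Theorem A, and it uses deeper results. Put $\hbar=q-1$ and $y=x+x^{-1}-2$. Every knot has a Melvin–Morton–Rozansky series
$$M_K=\sum_{j\ge0}\frac{Q_j}{\Delta^{2j+1}}\,\hbar^j,\qquad Q_j\in\mathbb Z[y].$$
For nice knots, the expansion of $M_K$ at $x=0$ is $F_K/(x^{1/2}-x^{-1/2})$ [P1, Theorem 2]. So $\ell$ can be read from $M_K$ without finding an inversion datum.

**Theorem B.** *For every fibered knot, $M_K=\pm q^{\,g-\lambda}x^g+O(x^{g+1})$.*

*Proof.* Habiro's series
$$\mathcal J=\sum_{k\ge0} a_k(q)\prod_{i=1}^k(y+2-q^i-q^{-i}),\qquad a_k\in\mathbb Z[q^{\pm1}],$$
has the following known properties.

- In $\mathbb Z[[y,\hbar]]$ it equals $M_K$ ([Ro]; [H, §7.2]).
- At $q=\zeta=e^{2\pi i/p}$ it equals $N_p(x)/\Delta(x^p)$ in $\mathbb Z[\zeta][[y]]$, where $N_p$ is the symmetric Akutsu–Deguchi–Ohtsuki polynomial [W, BH].

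For a fibered knot, the extreme terms of $N_p$ are $\zeta^{g-\lambda}x^{\pm g(p-1)}$ [LV, Theorem 1].

Let $p$ be an odd prime, and put $\Lambda=\mathbb Z[\zeta]/(p)=\mathbb F_p[\hbar]/(\hbar^{p-1})$. The two expansions of $\mathcal J$ have the same image in $\Lambda[[y]]$, so $M_K=N_p(x)/\Delta(x^p)$ there.

Over $\Lambda$ the sum defining $M_K$ is finite, so clearing denominators gives a polynomial identity. The extreme coefficients of $\Delta$ are $\pm1$, so we may divide again in $\Lambda((x))$. This proves the assertion modulo $(p,\hbar^{p-1})$, with a sign independent of $p$.

Each coefficient of $x^i\hbar^j$ with $i\le g$ is thus an integer congruent to the asserted value modulo every large prime. So it equals that value. ∎

## References

- **[BH]** A. Beliakova, K. Hikami, *Non-semisimple invariants and Habiro's series*, arXiv:2009.13285.
- **[F]** D. Fried, *The geometry of cross sections to flows*, Topology 21 (1982).
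- **[GM]** S. Gukov, C. Manolescu, *A two-variable series for knot complements*, Quantum Topol. 12 (2021).
- **[H]** K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. 171 (2008).
- **[LV]** D. López Neumann, R. van der Veen, *Non-semisimple $\mathfrak{sl}_2$ quantum invariants of fibred links*, arXiv:2407.15561.
- **[OSSS]** P. Orland, L. San Martín Suárez, T. Saunders-A'Court, J. Svoboda, *Quantum invariants and fiberedness*, arXiv:2512.23700.
- **[P1]** S. Park, *Inverted state sums, inverted Habiro series, and indefinite theta functions*, arXiv:2106.03942.
- **[P2]** S. Park, *Flow loops and quantum groups*, arXiv:2605.21382.
- **[PS]** D. Passaro, L. San Martín Suárez, *Quantum invariants indexed by fibered faces of the Thurston polytope*, arXiv:2609.12311.
- **[Ro]** L. Rozansky, *The universal R-matrix, Burau representation, and the Melvin–Morton expansion of the colored Jones polynomial*, Adv. Math. 134 (1998).
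- **[Ru]** L. Rudolph, *Isolated critical points of mappings from $\mathbb R^4$ to $\mathbb R^2$ and a natural splitting of the Milnor number of a classical fibered link, I*, Comment. Math. Helv. 62 (1987).
- **[S]** S. Schwartzman, *Asymptotic cycles*, Ann. of Math. 66 (1957).
- **[W]** S. Willetts, *A unification of the ADO and colored Jones polynomials of a knot*, arXiv:2003.09854.
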